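\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\step}[2]{\medskip\emph{\textbf{Step #1.} #2.}}
\newcommand{\topic}[1]{\medskip\emph{\textbf{#1.}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
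\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\bf Large deviations for mean-field diffusions with state-dependent noise: a sharp degeneracy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large deviations of the empirical measure are studied for mean-field diffusions with Lipschitz path-dependent coefficients, whose bounded diffusion matrix depends on both the particle and the empirical measure. The large deviation principle that is expected in this generality is shown to be false: some systems with smooth bounded coefficients satisfy no large deviation principle at all. The pathwise principle is then proved in the Wasserstein-$p$ topology, $p\in[1,2)$, with the relative entropy rate function, under a comparison condition on the diffusion matrix. This condition covers matrices that only depend on the measure, elliptic and kinetic matrices, and matrices that degenerate at order at least $2/(2-p)$. This exponent is optimal. Under the same condition, the Euler scheme converges at the exponential scale, uniformly in the number of particles.
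\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ particles in $\R^d$ evolve according to
\begin{equation}\label{eq:sys}
\d X^{i,N}_t=b_t(X^{i,N},\pi(\vec X^N))\,\d t+\sigma_t(X^{i,N},\pi(\vec X^N))\,\d B^i_t,\qquad \pi(\vec X^N):=\frac1N\sum_{j=1}^N\delta_{X^{j,N}},
\end{equation}
on $[0,T]$, with i.i.d.\ initial conditions and independent Brownian motions in $\R^{d'}$. The coefficients are Lipschitz, non-anticipative functions of the paths, and $\sigma$ is bounded. Let $\Gamma_0(P)$ be the law of one particle when the measure argument is frozen at $P$. In the classical cases, $\pi(\vec X^N)$ satisfies the \emph{large deviation principle} (LDP) with rate function
\[ I_0(P):=H(P\,\vert\,\Gamma_0(P)). \]
Chaintron \cite[Theorem 2.9]{Cha24} obtained this LDP on path space, in the Wasserstein-$p$ topology for $p\in[1,2)$, together with an exponential approximation by the Euler scheme. His theorem requires that $\sigma_t(x,P)$ does not depend on $x$. One would like to remove this restriction, and it has been believed that Lipschitz continuity is enough for the LDP, see Section~\ref{sec:lit}. We show that it is not, and we determine how degenerate the noise may be.
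\begin{itemize}
\item We prove all the conclusions of \cite[Theorem 2.9]{Cha24} for matrices $\sigma_t(x,P)$ that satisfy a comparison condition (Theorem~\ref{thm:LDP}). It holds for matrices independent of $x$, for elliptic and kinetic matrices, and for matrices that degenerate at order at least
\[ \alpha_p:=\frac{2}{2-p}. \]
\item We disprove the general statement (Theorem~\ref{thm:counter}). The rate function $I_0$ can be wrong in dimension one, and there are smooth systems that satisfy no LDP. For every order of degeneracy $\alpha<\alpha_p$, there is a system that satisfies no LDP.
\item For isotropic noise $\sigma=s(x_t)\mathrm{Id}$ and $p=1$, we give a necessary and sufficient condition: the LDP with rate function $I_0$ holds for all drifts and initial laws if and only if $s$ has no simple zero (Theorem~\ref{thm:iso}).
\end{itemize}

\topic{The origin of the threshold}
Here is a heuristic, which Section~\ref{sec:counter} makes rigorous. Take $d=1$ and $\sigma(x)=|x|^\alpha\wedge1$, and let the drift be the $W_p$-distance from the current empirical measure to $\delta_0$. A drift of size $\eps$ brings a particle from $0$ to $\eps$. From there, a Brownian increment of order $\eps^{1-\alpha}$ sends it to a distance of order $\eps^{1-\alpha}$, at an entropy cost of order $\eps^{2-2\alpha}$. The drift doubles if a fraction of order $\eps^{\alpha p}$ of the particles does so. The cost of one doubling, divided by $N$, is thus about $\eps^{2-\alpha(2-p)}$. When $\alpha<\alpha_p$, these costs are summable over dyadic scales. The functional $I_0$ then allows the system to leave $\delta_0$, although the particles never move. Moreover, a perturbation that vanishes as $N\to+\infty$ can change the large deviations, and the system can be made to produce such a perturbation for some values of $N$ only.

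\topic{Steering the particles}
The upper bound needs no condition on $\sigma$ beyond the standing ones. For the lower bound, the usual method drives the particles with independent copies of an optimal control $u$. Errors are then multiplied by $\exp(C\int|u_t|\d t)$, which need not be integrable. We use a feedback instead. Each particle follows an independent reference particle. The large values of $u$ are modified so as to have the same effect on both, and a logarithmic barrier keeps the Brownian motion from separating them. The few particles that need too much control are released. They are harmless when $\alpha\ge\alpha_p$.

\subsection{Review of related literature}\label{sec:lit}

\emph{\textbf{Noise without interaction.}}
The LDP goes back to Tanaka \cite{Tan84} for $\sigma\equiv\mathrm{Id}$, and to Dawson and G\"artner \cite{DG87} for non-degenerate matrices that do not depend on the measure. Tanaka's construction is developed in \cite{CDFM20,CD25}, and singular drifts are treated in \cite{HHMT24}. The restriction $p<2$ and our moment assumption are already necessary for independent Brownian particles \cite{WWW10}.

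\topic{Noise with interaction}
Budhiraja, Dupuis and Fischer \cite[Theorem 3.1]{BDF12} prove the LDP in the weak topology for general $\sigma(x,P)$, assuming weak uniqueness for the McKean--Vlasov equation with a square-integrable control. Fischer \cite{Fis14} writes their rate function as a relative entropy. Budhiraja and Conroy \cite{BC22} assume, like \cite[Theorem 2.9]{Cha24}, that $\sigma$ only depends on the measure. Bezemek and Spiliopoulos \cite{BS23} treat multiscale Markov systems with smooth uniformly elliptic $\sigma(x,P)$ and deterministic initial data, in the weak topology. These are the closest earlier results. We borrow the independent controlled copies from \cite{BDF12}, and a truncation of the control already appears in \cite{BS23,Cha24}. Our upper bound follows the quasi-continuity idea of Azencott \cite{Aze80}.

\topic{Statements that our examples contradict}
It is stated in \cite[Section 3]{BDF12} that the uniqueness assumption (A4) of that paper holds for Lipschitz coefficients; see also the sufficient conditions in \cite[Appendix C]{Fis14}. Theorem~\ref{thm:counter}-(i) shows that boundedness and Lipschitz continuity do not imply (A4). This does not affect \cite[Theorem 3.1]{BDF12}, which is conditional on (A4). Theorem~\ref{thm:counter}-(i),(iii) also contradict \cite[Theorem 2.12]{Cha24}, which asserts the LDP for the curve of marginals for every bounded Lipschitz $\sigma_t(x_t)$. In Step 3 of the proof of \cite[Proposition 4.4]{Cha24}, an average of products of errors and controls is absorbed by a product of averages. This fails when both are carried by the same few particles. Our proofs do not use the results of \cite{BDF12,Fis14,Cha24}. For non-uniqueness of \emph{uncontrolled} McKean--Vlasov equations with H\"older diffusion coefficients, see \cite{BNP26}.

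\subsection{Notations}

\begin{itemize}
\item $\C^d:=\C([0,T],\R^d)$. For $x\in\C^d$, we set $\|x\|_t:=\sup_{s\le t}|x_s|$ and $\|x\|:=\|x\|_T$. The $1/4$-H\"older seminorm of $x$ is $[x]$. Matrices carry the Frobenius norm.
\item $\ps_p:=\ps_p(\C^d)$ carries the Wasserstein distance $W_p$, and $P_t$ is the marginal of $P$ at time $t$.
\item $W_{p,t}(P,Q)$ is the $W_p$-distance between the images of $P$ and $Q$ under $x\mapsto(x_{s\wedge t})_{s\le T}$. It is continuous and non-decreasing in $t$.
\item $\pi(\vec x)$ is the empirical measure of $\vec x=(x^1,\dots,x^N)$, $\L$ denotes a law, and $H$ is the relative entropy.
\item $\bW$ is the Wiener measure on $\C^{d'}$. For a process $u$, we write $\|u\|_2^2:=\E\int_0^T|u_t|^2\d t$.
\item $t_h:=h\lfloor t/h\rfloor$ if $h>0$, and $t_h:=t$ if $h=0$.
\item $c$ and $C$ are positive constants that may change from line to line.
\end{itemize}

\section{Statement of the main results}

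We fix $p\in[1,2)$. The next two assumptions are implied by those of \cite[Theorem 2.9]{Cha24}.

\begin{assumption}[Coefficients]\label{A1}
The maps $b$ and $\sigma$ are continuous on $[0,T]\times\C^d\times\ps_p$, with values in $\R^d$ and $\R^{d\times d'}$. For some $L>0$, we have $|\sigma|\le L$ and
\[ |b_t(x,P)-b_t(y,Q)|+|\sigma_t(x,P)-\sigma_t(y,Q)|\le L\big[\|x-y\|_t+W_{p,t}(P,Q)\big]. \]
\end{assumption}

\begin{assumption}[Initial law]\label{A2}
The $X^i_0$ are i.i.d.\ with law $\mu_0$, independent of the $B^i$, and $\E\,e^{a|X_0^1|^p}<+\infty$ for every $a>0$.
\end{assumption}

For $h\in[0,1]$, let $\pi^{h,N}$ be the empirical measure of the solution of
\begin{equation}\label{eq:hsys}
\d X^{i}_t=b_{t_h}(X^{i},\pi^{h,N})\,\d t+\sigma_{t_h}(X^{i},\pi^{h,N})\,\d B^i_t,\qquad 1\le i\le N.
\end{equation}
This is \eqref{eq:sys} if $h=0$, and its Euler scheme otherwise. For $P\in\ps_p$, let $\Gamma_h(P)$ be the law of the solution of
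\begin{equation}\label{eq:frozen}
\d Y_t=b_{t_h}(Y,P)\,\d t+\sigma_{t_h}(Y,P)\,\d B_t,\qquad Y_0\sim\mu_0,
\end{equation}
and set $I_h(P):=H(P|\Gamma_h(P))$. The map $\Gamma_h$ is continuous by Gronwall's lemma, so $I_h$ is lower semi-continuous. A sequence $(h_N)$ in $[0,1]$ is \emph{admissible} if it is constant or tends to $0$, and $h_\infty$ denotes its limit. All LDPs are at speed $N$.

\begin{proposition}[Upper bound]\label{pro:upper}
Under \ref{A1}-\ref{A2}, for every admissible $(h_N)$, the sequence $\pi^{h_N,N}$ is exponentially tight in $\ps_p$, and for every closed $A\subset\ps_p$,
\[ \limsup_{N\to+\infty}N^{-1}\log\P(\pi^{h_N,N}\in A)\le-\inf_AI_{h_\infty}. \]
\end{proposition}

Proposition~\ref{pro:upper} is proved in Section~\ref{sec:upper}.

\subsection{The large deviation principle}

For $\alpha\ge1$ and $K>0$, we consider the inequalities
\begin{align}
|\sigma_t(y,P)^\top\xi|&\le K\,|\sigma_t(x,P)^\top\xi|,\tag{$\mathrm C_\star$}\label{Cs}\\
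|\sigma_t(y,P)^\top\xi|&\le K\Big[|\sigma_t(x,Q)^\top\xi|+\big(\|x-y\|_t+W_{p,t}(P,Q)\big)^\alpha|\xi|\Big].\tag{$\mathrm C_\alpha$}\label{Ca}
\end{align}
We say that one of them \emph{holds} if it does, for some $K$, for all $t,x,y,P,Q$ and all $\xi\in\R^d$. It holds \emph{directionally} if it is only required for $\xi=x_t-y_t$. Under \ref{A1}, \eqref{Ca} always holds for $\alpha=1$, and it gets stronger as $\alpha$ increases.

\begin{assumption}[Comparison]\label{A3}
Either \eqref{Cs} holds, or \eqref{Ca} holds with $\alpha=\alpha_p=2/(2-p)$.
\end{assumption}

\begin{theorem}[LDP and exponential approximation]\label{thm:LDP}
Under \ref{A1}-\ref{A2}-\ref{A3},
\begin{enumerate}[label=(\roman*)]
\item For every admissible $(h_N)$, $\pi^{h_N,N}$ satisfies the LDP in $(\ps_p,W_p)$ with good rate function $I_{h_\infty}$. For the continuous system $h_N\equiv0$, it is enough that \ref{A3} holds directionally.
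\item For every bounded continuous $F:\ps_p\to\R$,
\[ \sup_{N\ge1}\Big|N^{-1}\log\E\,e^{NF(\pi^{h,N})}-N^{-1}\log\E\,e^{NF(\pi^{0,N})}\Big|\xrightarrow[h\to0]{}0. \]
\item $I_h$ $\Gamma$-converges to $I_0$ as $h\to0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:LDP} is proved in Section~\ref{sec:lower}. By contraction, the conclusions of \cite[Theorem 2.12]{Cha24} on the curves of marginals are valid under \ref{A3}.

\begin{example}\label{ex}
The drift is arbitrary in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item \eqref{Cs} holds if $\sigma_t(x,P)=\Sigma_t(P)A_t(x,P)$ with $c\,\mathrm{Id}\le AA^\top\le C\,\mathrm{Id}$, however degenerate $\Sigma$ is. The case $A=\mathrm{Id}$ is \cite[Theorem 2.9]{Cha24}. The case $\Sigma=\mathrm{Id}$ gives all uniformly elliptic matrices. The case $\Sigma=(0,\mathrm{Id})^\top$ gives the kinetic systems whose noise is elliptic in the velocity.
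\item If $p=1$, then $\alpha_p=2$. By \eqref{eq:glaeser} below, \ref{A3} holds for diagonal matrices with entries $s_k(x_t,\int\phi\,\d P_t)$, where $\phi$ is Lipschitz and $s_k\in\C^2_b$ is non-negative. The $s_k$ may vanish on any closed set.
\item In $\R^3$, let $\sigma_t(x,P)z=(1+|x_t|^2)^{-1/2}\,x_t\times z$. Since $x_t\times\xi=y_t\times\xi$ for $\xi=x_t-y_t$, \eqref{Ca} holds directionally for every $\alpha$.
\end{enumerate}
\end{example}

\subsection{Counterexamples and sharpness}

We say that a system \emph{satisfies no LDP} if the time-$T$ marginals $\pi^{0,N}_T$ satisfy no LDP in the weak topology, whatever the rate function. The proof below then excludes an LDP for the curves of marginals and on path space as well, in the weak and Wasserstein topologies.

\begin{theorem}[Failure of the LDP]\label{thm:counter}
The following systems satisfy \ref{A1}-\ref{A2}, and have bounded Markov coefficients.
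\begin{enumerate}[label=(\roman*)]
\item Let $d=d'=1$, $\mu_0=\delta_0$, $b_t(x,P)=\int\tanh^2\d P_t$ and $\sigma_t(x,P)=\tanh x_t$. The particles stay at $0$. However, for every $\eta>0$ there is $P\in\ps_p$ with $P_T((0,+\infty))>0$ and $I_0(P)\le\eta$, so that the lower bound with $I_0$ fails. Moreover, for some control $u$ with $\|u\|_2<+\infty$, the equation
\begin{equation}\label{eq:ctrl}
\d X_t=\E[\tanh^2X_t]\,\d t+\tanh(X_t)\,(u_t\,\d t+\d B_t),\qquad X_0=0,
\end{equation}
has two solutions with different laws.
\item There is a system in $\R^3$, with $\mu_0=\delta_0$, which satisfies no LDP. Its coefficients are $\C^\infty$ functions of $t$, $x_t$ and four averages $\int\phi\,\d P_t$, where the $\phi$ are smooth and Lipschitz.
\item For every $\alpha\in[1,\alpha_p)$, there is a system which satisfies \eqref{Ca} and satisfies no LDP. Its matrix $\sigma$ only depends on $x_t$, and $\mu_0$ has compact support.
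\end{enumerate}
\end{theorem}

Thus, \emph{all the systems with \ref{A1}-\ref{A2} and \eqref{Ca} satisfy an LDP if and only if $\alpha\ge2/(2-p)$}. For isotropic noise, we can decide the question for each $\sigma$.

\begin{theorem}[Isotropic noise]\label{thm:iso}
Let $p=1$, $d=d'$ and $\sigma_t(x,P)=s(x_t)\mathrm{Id}$ with $s\in\C^2_b(\R^d,\R)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For all $b$ and $\mu_0$ satisfying \ref{A1}-\ref{A2}, $\pi^{0,N}$ satisfies the LDP in $\ps_1$ with rate function $I_0$.
\item $\nabla s$ vanishes at every zero of $s$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:counter}-\ref{thm:iso} are proved in Section~\ref{sec:counter}.

\begin{rem}[What is not claimed]
Assumption~\ref{A3} is not necessary for a given pair $(b,\sigma)$: without interaction, Sanov's theorem always applies. Outside the isotropic case, we do not characterise the individual matrices for which the LDP holds for all drifts. We give no rate in Theorem~\ref{thm:LDP}-(ii).
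\end{rem}

\section{Upper bound}\label{sec:upper}

In this section, we only assume \ref{A1}-\ref{A2}.

\subsection{Exponential tightness}

\begin{lemma}\label{lem:tight}
For every $a>0$, there is a compact $\mathcal K\subset\ps_p$ such that $\P(\pi^{h,N}\notin\mathcal K)\le2e^{-aN}$ for all $N$ and $h$.
\end{lemma}

\begin{proof}
Let $Z^i$ be the martingale part of $X^i$ in \eqref{eq:hsys}, and $\zeta_i:=|X^i_0|+[Z^i]$. The drift has linear growth. Gronwall's lemma, applied to $N^{-1}\sum_j\|X^j\|_t^p$ and then to each particle, gives
\begin{equation}\label{eq:apriori}
\|X^i\|+[X^i]\le C\Big[1+\zeta_i+\Big(\frac1N\sum_j\zeta_j^p\Big)^{1/p}\Big].
\end{equation}
By \ref{A2}, we can choose $r_n\uparrow+\infty$ with $\E[e^{n|X^1_0|^p}\1_{|X^1_0|^p\ge r_n}]\le2^{-n}$. Set $\varphi(r):=nr$ on $[r_n,r_{n+1})$, and $\varphi:=0$ on $[0,r_1)$. Then $\varphi(r)/r\to+\infty$ and $\E\,e^{\varphi(|X_0^1|^p)}\le2$. By Markov's inequality and Lemma~\ref{lem:gauss}, there is $M$, independent of $(h,N)$, such that the event
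\[ \frac1N\sum_i\big\{\varphi(|X^i_0|^p)+[Z^i]^2\big\}\le M \]
has probability at least $1-2e^{-aN}$. Since $p<2$, \eqref{eq:apriori} shows that on this event $\pi^{h,N}$ belongs to a fixed set of measures under which $(\|x\|+[x])^p$ is uniformly integrable. This set is tight by Ascoli's theorem, hence relatively compact in $\ps_p$ \cite[Chapter 6]{Vil09}.
\end{proof}

\subsection{Comparison with independent particles}

\begin{proof}[Proof of Proposition~\ref{pro:upper}]
By Lemma~\ref{lem:tight} and a covering argument, it is enough to show that for every $P\in\ps_p$,
\begin{equation}\label{eq:local}
\lim_{r\to0}\limsup_{N\to+\infty}N^{-1}\log\P\big(W_p(\pi,P)<r\big)\le-I_{h_\infty}(P),\qquad\pi:=\pi^{h_N,N}.
\end{equation}

\step{1}{A pathwise estimate}
Let $Y^i$ solve \eqref{eq:frozen} with step $h_N$ and inputs $(X^i_0,B^i)$. The $Y^i$ are i.i.d. Set
\[ \Delta^i:=X^i-Y^i,\qquad D^i_t:=r+W_{p,t}(\pi,P)+\|\Delta^i\|_t,\qquad V^i_t:=\int_0^t\frac{\d\Delta^i_s}{D^i_s}. \]
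By \ref{A1}, the drift and diffusion coefficients of $V^i$ are bounded by $L$. Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:V}
\P\Big(\frac1N\sum_i[V^i]^2>M\Big)\le e^{-N(cM-C)},
\end{equation}
with constants independent of $(r,N,M)$. The process $D^i$ is continuous and non-decreasing. Integrating by parts, for $s\le t$,
\[ \Delta^i_t-\Delta^i_s=D^i_s(V^i_t-V^i_s)+\int_s^t(V^i_t-V^i_q)\,\d D^i_q,\quad\text{so}\quad|\Delta^i_t-\Delta^i_s|\le D^i_t\,[V^i]\,(t-s)^{1/4}. \]
Suppose that $W_p(\pi,P)<r$ and $[V^i]\le A$. If $t-s\le(2A)^{-4}$, we get $\|\Delta^i\|_t+2r\le2(\|\Delta^i\|_s+2r)$. By iteration, $\|\Delta^i\|\le C_Ar$, where $C_A$ only depends on $(A,T)$.

\step{2}{Chernoff bound}
Let $f:\C^d\to\R$ be bounded and Lipschitz, and $\eta,M>0$. Outside the event in \eqref{eq:V}, at most $NM/A^2$ indices have $[V^i]>A$. If in addition $W_p(\pi,P)<r$, then
\[ \Big|\frac1N\sum_if(Y^i)-\int f\,\d P\Big|\le\|f\|_{\mathrm{Lip}}(1+C_A)r+2\|f\|_\infty MA^{-2}. \]
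This is at most $\eta$ if we choose $A$ large and then $r$ small. Therefore,
\[ \P\big(W_p(\pi,P)<r\big)\le e^{-N(cM-C)}+\exp\Big(-N\Big[\int f\,\d P-\eta-\log\int e^f\d\Gamma_{h_N}(P)\Big]\Big). \]
By Lemma~\ref{lem:euler}, $\Gamma_{h_N}(P)\to\Gamma_{h_\infty}(P)$ weakly. We let $N\to+\infty$, $r\to0$, and then $\eta\to0$, $M\to+\infty$. Optimising over $f$ with \eqref{eq:DV} gives \eqref{eq:local}.
\end{proof}

\section{Lower bound}\label{sec:lower}

We assume \ref{A1}-\ref{A2}-\ref{A3}. We fix an admissible $(h_N)$ and $P\in\ps_p$ with $I_{h_\infty}(P)<+\infty$. Let $\kappa:=p/(2-p)$, so that $\alpha_p=1+\kappa$. Set $\beta:=1$ under \eqref{Cs}, and $\beta:=1+\kappa$ otherwise. In both cases, \ref{A1} and \ref{A3} provide $K>0$ such that, for every $\eps\in(0,1]$,
\begin{equation}\label{eq:star}
W_{p,t}(P,Q)\le\eps,\ \ \|x-y\|_t\le\eps^{\beta-\kappa}\quad\Longrightarrow\quad|\sigma_t(y,P)^\top\xi|\le\tfrac K3\big[|\sigma_t(x,Q)^\top\xi|+\eps^\beta|\xi|\big].
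\end{equation}
We will use \ref{A3} only through \eqref{eq:star}, and only for $\xi=x_t-y_t$ when $h_N\equiv0$.

\subsection{Reference particles}

Let $\bR:=\mu_0\otimes\bW$, with canonical variables $(X_0,\omega)$. Let $Y^h$ be the solution of \eqref{eq:frozen} with inputs $(X_0,\omega)$. We define $R\ll\bR$ by
\[ \frac{\d R}{\d\bR}:=\frac{\d P}{\d\Gamma_{h_\infty}(P)}(Y^{h_\infty}). \]
Under $R$, the law of $Y^{h_\infty}$ is $P$, and $H(R|\bR)=I_{h_\infty}(P)$. By \eqref{eq:follmer}, $\omega=B+\int_0^\cdot u_t\d t$ for an $R$-Brownian motion $B$, and
\begin{equation}\label{eq:cost}
I_{h_\infty}(P)=H(P_0|\mu_0)+\tfrac12\|u\|_2^2,\qquad\d Y^h_t=b_{t_h}(Y^h,P)\,\d t+\sigma_{t_h}(Y^h,P)(u_t\d t+\d B_t).
\end{equation}
For each $N$, we write $h=h_N$. Let $(X^i_0,u^i,B^i,Y^i)_{i\le N}$ be the copies of $(X_0,u,B,Y^{h})$ under $\Q:=R^{\otimes N}$, in the augmented product filtration. Until the end of Section~\ref{sec:steer}, expectations are taken under $\Q$ or $R$.

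\begin{lemma}\label{lem:LLN}
$W_p(\pi(\vec Y),P)\to0$ in $\Q$-probability as $N\to+\infty$.
\end{lemma}

\begin{proof}
For constant $h_N$, this is the law of large numbers in $W_p$. Otherwise, it is enough to show that $\E\|Y^h-Y^0\|^p\to0$ as $h\to0$. By Lemma~\ref{lem:euler}, $Y^h\to Y^0$ in probability under $\bR$, hence under $R$. By \eqref{eq:cost} and Gronwall's lemma, $\|Y^h\|\le C(|X_0|+\zeta^h)$, where the $\zeta^h$ are bounded in $L^2(R)$. Since $X_0\in L^p(R)$ and $p<2$, the $\|Y^h\|^p$ are uniformly integrable.
\end{proof}

Given progressively measurable controls $v^i$ with $\|v^i\|_2<+\infty$, we consider
\begin{equation}\label{eq:bar}
\d\bar X^i_t=b_{t_h}(\bar X^i,\bar\pi)\,\d t+\sigma_{t_h}(\bar X^i,\bar\pi)(v^i_t\d t+\d B^i_t),\qquad\bar X^i_0=X^i_0,\qquad\bar\pi:=\frac1N\sum_j\delta_{\bar X^j}.
\end{equation}
By \eqref{eq:lehec}, the law of $(X^i_0,B^i+\int_0^\cdot v^i_t\d t)_{i\le N}$ has finite entropy with respect to $\bR^{\otimes N}$. By pathwise uniqueness, the solution of \eqref{eq:bar} is the image of these inputs under the solution map of \eqref{eq:hsys}. Then \eqref{eq:entr} and \eqref{eq:lehec} give, for every measurable $A$,
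\begin{equation}\label{eq:change}
\frac1N\log\P(\pi^{h,N}\in A)\ge-\frac{H(P_0|\mu_0)+\frac1{2N}\sum_i\|v^i\|_2^2+N^{-1}\log2}{\Q(\bar\pi\in A)}.
\end{equation}

\subsection{The feedback}\label{sec:steer}

\begin{proposition}[Steering]\label{pro:steer}
There is a function $\gamma$, with $\gamma(\theta)\to0$ as $\theta\to0$, such that for all $\theta,\eta\in(0,1]$ one can choose controls $v^i=v^{i,N}$ with
\[ \|v^i\|_2\le\|u\|_2+(1+K)\theta,\qquad\liminf_{N\to+\infty}\Q\big(W_p(\bar\pi,P)<\eta\big)\ge1-\gamma(\theta). \]
\end{proposition}

\begin{proof}
We split $u=u^\flat+u^\sharp$, where $u^\flat:=u\1_{|u|\le m}$ and $m$ is so large that $\|u^\sharp\|_2\le\theta/2$. We set
\[ G:=(40L)^2,\qquad\Lambda:=\max\big\{40L(1+m)+100L^2,\ 2G,\ 8G^2T\theta^{-2}\big\},\qquad\eps_t:=\eta\,e^{\Lambda(t-T)}. \]
The barrier is the $\C^2$ function on $[0,2)$ given by $\psi(\rho):=-\log(1-q^3)$, with $q:=(\rho-1)_+$. It satisfies
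\begin{equation}\label{eq:psi}
\psi'=\frac{3q^2}{1-q^3},\qquad\psi''=(\psi')^2+\frac{6q}{1-q^3}.
\end{equation}

\step{1}{Definition of the controls}
We drop the index $i$ when only one particle is involved. Let
\begin{gather*}
\Delta:=\bar X-Y,\qquad\sigma:=\sigma_{t_h}(Y,P),\qquad\bar\sigma:=\sigma_{t_h}(\bar X,\bar\pi),\\
\mathbf s:=\bar\sigma-\sigma,\qquad\mathbf b:=b_{t_h}(\bar X,\bar\pi)-b_{t_h}(Y,P).
\end{gather*}
As long as the particle is \emph{steered}, we set
\begin{gather*}
r_t:=\eps_t\Big(\frac18+K\int_0^t\eps_s^{\beta-1}|z_s|\,\d s\Big),\qquad J_t:=\int_0^t|z_s|\,\d s,\qquad\rho:=\frac{|\Delta|^2}{r^2},\qquad g:=\frac{2\,\mathbf s^\top\Delta}{r^2},\\
w:=-\psi'(\rho)\,g,\qquad z:=u^\sharp-w,\qquad\hat z:=\frac{\Delta\cdot\sigma z}{|\bar\sigma^\top\Delta|^2+\eps_t^{2\beta}r^2}\;\bar\sigma^\top\Delta,\qquad v:=u^\flat+w+\hat z.
\end{gather*}
Particle $i$ is \emph{released} at the first time $\tau^i$ when $4KJ^i_t\ge\eps_t^{-\kappa}$. Let $\tau$ be the first time when $W_{p,t}(\bar\pi,P)\ge\eps_t$, or when a particle which is still steered reaches $\psi(\rho^i_t)=N^2$. These times equal $+\infty$ if they do not occur in $[0,T]$. Particle $i$ is steered until $\varsigma^i:=\tau^i\wedge\tau\wedge T$. Afterwards, $v^i=w^i=z^i=0$.

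For $t\le\varsigma$ we have $\rho_t<2$, and $r$ is non-decreasing. Since $\eps_t\le1$ and $\beta-\kappa\le1\le\beta$,
\begin{equation}\label{eq:tube}
\|\Delta\|_t\le2r_t\le\tfrac14\eps_t+2K\eps_t^\beta J_t\le\eps_t^{\beta-\kappa}.
\end{equation}
This closed-loop system is well defined. Indeed, between two of the at most $N+1$ switching times, the $(\bar X^i,r^i,J^i)$ solve a path-dependent SDE with random coefficients. For a steered particle, $r$ is bounded and bounded away from $0$, and $\psi(\rho)\le N^2$. In this region, the coefficients are Lipschitz, with a constant $C_N(1+\sum_i|u^i_t|)$ which is a.s.\ square-integrable in time. We truncate them outside the region, solve the equation up to the next switching time, and concatenate.

\step{2}{Compensation of the large control}
Let $t<\varsigma$. By \eqref{eq:tube} and the definition of $\tau$, we can apply \eqref{eq:star} at time $t_h$, with $(x,y,Q)=(\bar X,Y,\bar\pi)$, $\eps=\eps_t$ and $\xi=\Delta_t$. Since $|\Delta|\le2r$,
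\[ |\sigma^\top\Delta|\le KE,\qquad E:=\big(|\bar\sigma^\top\Delta|^2+\eps_t^{2\beta}r^2\big)^{1/2}. \]
The error $e:=\bar\sigma\hat z-\sigma z$ satisfies $\Delta\cdot e=-\eps_t^{2\beta}r^2E^{-2}\,\Delta\cdot\sigma z$. Hence
\begin{equation}\label{eq:comp}
|\hat z|\le K|z|,\qquad|\Delta\cdot e|\le K\eps_t^\beta r|z|.
\end{equation}
Since $u=u^\flat+w+z$, subtracting \eqref{eq:cost} from \eqref{eq:bar} yields
\[ \d\Delta_t=(\mathbf b+\mathbf su^\flat+e)\,\d t+\mathbf s\,(w\,\d t+\d B_t). \]

\step{3}{The barrier}
For $t<\varsigma$, we have $W_{p,t}(\bar\pi,P)\le\eps_t\le8r_t$. Thus $|\mathbf b|+|\mathbf s|\le10Lr$ and $|g|^2\le G$. Using $\dot r=\Lambda r+K\eps_t^\beta|z|$, It\^o's formula gives $\d\rho_t=a_t\d t+g\cdot(w\,\d t+\d B_t)$, where
\[ a:=\frac{2\Delta\cdot(\mathbf b+\mathbf su^\flat)+|\mathbf s|^2}{r^2}-2\Lambda\rho+\frac{2}{r^2}\big[\Delta\cdot e-\rho K\eps_t^\beta r|z|\big]. \]
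The first term is at most $40L(1+m)+100L^2\le\Lambda$. When $\rho\ge1$, the bracket is non-positive by \eqref{eq:comp}, so that $a\le-\Lambda$. As $\psi'$ vanishes on $[0,1]$, \eqref{eq:psi} and $w=-\psi'(\rho)g$ give
\[ \d\psi(\rho_t)\le\Big[-\frac12|w|^2+\frac{3(Gq-\Lambda q^2)}{1-q^3}\Big]\d t-w\cdot\d B_t. \]
The fraction is non-positive unless $q\le G/\Lambda\le1/2$, and it is then at most $G^2/\Lambda$. The process $w$ is bounded for fixed $N$, and $\rho_0=0$. Therefore,
\begin{equation}\label{eq:barrier}
\E\,\psi(\rho_\varsigma)+\tfrac12\|w\|_2^2\le G^2T/\Lambda\le\theta^2/8.
\end{equation}
It follows that $\|w\|_2\le\theta/2$ and $\|z\|_2\le\theta$. With \eqref{eq:comp}, this proves the bound on $\|v\|_2$. Moreover, the event $\mathcal B$ that $\psi(\rho^i_{\varsigma^i})=N^2$ for some $i$ has probability at most $1/N$.

\step{4}{Released particles}
Let
\[ \bar J^2:=\frac1N\sum_i(J^i_{\varsigma^i})^2,\qquad\bar\Delta^2:=\frac1N\sum_i\|\Delta^i\|^2_{\tau\wedge T}. \]
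Before $\tau$, every particle, released or not, satisfies $|\mathbf b|\le L(\|\Delta\|_t+1)$, $|\bar\sigma v-\sigma u|\le L(|u|+|v|)$ and $|\mathbf s|\le2L$. The inequalities of Cauchy--Schwarz, Doob and Gronwall give
\begin{equation}\label{eq:moments}
\E\,\bar J^2\le T\theta^2,\qquad\E\,\bar\Delta^2\le C,
\end{equation}
where $C$ only depends on $(L,T,K,\|u\|_2)$.

We now work on $\{\tau\le T\}\setminus\mathcal B$, where $W_{p,\tau}(\bar\pi,P)\ge\eps_\tau$. If $\tau^i>\tau$, \eqref{eq:tube} gives $\|\Delta^i\|_\tau\le\eps_\tau(\frac14+2KJ^i_{\varsigma^i})$. If $\tau^i\le\tau$, then $4KJ^i_{\varsigma^i}\ge\eps_\tau^{-\kappa}$. The fraction of released particles is thus at most $(4K\bar J\eps_\tau^\kappa)^2$. The value of $\kappa$ is used here: since $\frac1p-\frac12=\frac1{2\kappa}$, H\"older's inequality yields
\[ \Big(\frac1N\sum_i\1_{\tau^i\le\tau}\|\Delta^i\|_\tau^p\Big)^{1/p}\le\eps_\tau\,(4K\bar J)^{1/\kappa}\,\bar\Delta. \]
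We insert both estimates in $\eps_\tau\le W_p(\pi(\vec Y),P)+(N^{-1}\sum_i\|\Delta^i\|_\tau^p)^{1/p}$, and we divide by $\eps_\tau\ge\eps_0$:
\[ \tfrac34\le\eps_0^{-1}W_p(\pi(\vec Y),P)+2K\bar J+(4K\bar J)^{1/\kappa}\bar\Delta. \]
The first term on the right tends to $0$ in probability as $N\to+\infty$, by Lemma~\ref{lem:LLN}. By \eqref{eq:moments}, the sum of the other two exceeds $1/2$ with probability at most some $\gamma(\theta)$, independent of $(N,\eta)$ and vanishing as $\theta\to0$. Hence $\limsup_N\Q(\tau\le T)\le\gamma(\theta)$. On $\{\tau>T\}$, we have $W_p(\bar\pi,P)<\eps_T=\eta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[End of the proof of Theorem~\ref{thm:LDP}]
(i) We apply \eqref{eq:change} to the ball of centre $P$ and radius $\eta$, with the controls of Proposition~\ref{pro:steer}. Letting $N\to+\infty$ and then $\theta\to0$, \eqref{eq:cost} gives
\[ \liminf_{N\to+\infty}N^{-1}\log\P\big(W_p(\pi^{h_N,N},P)<\eta\big)\ge-I_{h_\infty}(P). \]
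With Proposition~\ref{pro:upper}, this is the LDP. The rate function is good by exponential tightness \cite[Lemma 1.2.18]{DZ98}.

(ii) Otherwise, the difference stays away from $0$ along a sequence $(h^k,N_k)$ with $h^k\to0$. Up to extraction, $N_k$ is constant or strictly increasing. The first case contradicts Lemma~\ref{lem:euler}. In the second case, we complete $(h^k)$ into an admissible sequence. By (i) and Varadhan's lemma, both terms then converge to $\sup(F-I_0)$, a contradiction.

(iii) By (i), (ii) and Varadhan's lemma, $\inf(I_h+F)\to\inf(I_0+F)$ for every bounded continuous $F$. Fix $P$ and let $F_n:=n\min\{1,nW_p(\cdot,P)\}$. If $P^h\to P$, then $\liminf_hI_h(P^h)\ge\inf(I_0+F_n)$, which tends to $I_0(P)$ as $n\to+\infty$ by lower semi-continuity. Conversely, if $I_0(P)<n$, minimisers $P^{h,n}$ of $I_h+F_n$ satisfy $\limsup_h(I_h+F_n)(P^{h,n})\le I_0(P)$. In particular, $W_p(P^{h,n},P)<1/n$ for small $h$. A diagonal argument provides a recovery sequence.
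\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Amplification of a small drift}

We use two scalar models, with $\nu\in\ps_p(\R)$ and $j\ge1$:
\begin{enumerate}[label=(\alph*)]
\item $s(x)=\tanh x$ and $F(\nu)=\int\tanh^2\d\nu$. We then set $\alpha:=1$ and $f_j:=2^{1-j}$.
\item $s(x)=|x|^\alpha\wedge1$ with $1\le\alpha<\alpha_p$, and $F(\nu)=1\wedge W_p(\nu,\delta_0)$. We then set $f_j:=2^{-j\alpha p}$.
\end{enumerate}
In both cases, $s$ is $\alpha$-Lipschitz, $s(0)=0$, and $s(x)\ge\frac12(x^\alpha\wedge1)$ for $x\ge0$. With $y_j:=2^{j(\alpha-1)}$,
\begin{equation}\label{eq:signal}
\nu([y_j,+\infty))\ge f_j\quad\Longrightarrow\quad F(\nu)\ge2^{-j}.
\end{equation}
Let $U,U'$ solve $\d U=\mathbf b_t\d t+s(U)\d B$ and $\d U'=\mathbf b'_t\d t+s(U')\d B$ from a time $t'$, with bounded adapted drifts. Their difference solves a linear equation, so that
\begin{equation}\label{eq:voc}
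U_t-U'_t=\mathcal E_t\Big[U_{t'}-U'_{t'}+\int_{t'}^t\mathcal E_q^{-1}(\mathbf b_q-\mathbf b'_q)\,\d q\Big],
\end{equation}
where $\mathcal E>0$ is the stochastic exponential of $\int_{t'}^\cdot\ell\,\d B$ for some $|\ell|\le\alpha$. In particular, a.s.\ on the event where the initial values and the drifts are ordered, so are the solutions.

Let $T_j:=T/2+\sum_{l\ge j}l^{-2}$. We only consider $j$ so large that $T_j\le T$. Let $U^j$ solve
\[ \d U^j_t=2^{-j-1}\1_{t\ge T_{j+1}}\,\d t+s(U^j_t)\,\d B_t,\qquad U^j_0=0, \]
and let $A_j\subset\C([0,T],\R)$ be the set of Brownian paths for which $U^j_t\ge y_j$ for all $t\in[T_j,T]$.

\begin{lemma}[One particle]\label{lem:one}
$c_j:=-\log\bW(A_j)\le Cj^{4\alpha}4^{j(\alpha-1)}$.
\end{lemma}

\begin{proof}
Let $t'$ be the midpoint of $[T_{j+1},T_j]$, an interval of length $j^{-2}$. We apply \eqref{eq:voc} to $U^j$ and the zero solution. As $\sup_t|\log\mathcal E_t|$ is bounded in $L^2$, there is $c\in(0,1)$ such that $U^j_{t'}\ge x_j:=c2^{-j}j^{-2}$ with probability at least $1/2$.

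On this event, $U^j\ge V$ after $t'$, where $\d V=s(V)\d B$ and $V_{t'}=x_j$. By \eqref{eq:voc}, $V$ stays positive. The function $\Phi(x):=\int_{x_j}^x\d y/s(y)$ has a locally Lipschitz derivative on $(0,+\infty)$, and It\^o's formula gives $\Phi(V_t)\ge B_t-B_{t'}-\alpha T/2$. Moreover,
\[ \Phi(y_j)\le2x_j^{1-\alpha}\log(1/x_j)+2y_j\le Cj^{2\alpha-1}2^{j(\alpha-1)}. \]
So $A_j$ contains the intersection of the three independent events
\[ \{U^j_{t'}\ge x_j\},\qquad\{B_{T_j}-B_{t'}\ge\Phi(y_j)+\alpha T/2+1\},\qquad\Big\{\inf_{T_j\le t\le T}(B_t-B_{T_j})\ge-1\Big\}. \]
The first and the third have probabilities bounded below. The second has probability at least $c\exp(-Cj^2[1+\Phi(y_j)^2])$.
\end{proof}

The series $\sum_jf_jc_j$ therefore converges; in case (b), this is because $2(\alpha-1)<\alpha p$. Given $\eta>0$, we fix $j_0$ such that
\begin{equation}\label{eq:j0}
T_{j_0}\le T,\qquad\sum_{j\ge j_0}f_j\le\frac12,\qquad\sum_{j\ge j_0}f_jc_j\le\frac\eta2.
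\end{equation}

\begin{proposition}[Amplification]\label{pro:amp}
Let $(j_N)$ be positive integers with $j_N^{4\alpha+1}4^{j_N(\alpha-1)}=o(N)$. Consider
\begin{equation}\label{eq:seed}
\d X^i_t=\big[a_t+F(\pi(\vec X_t))\big]\d t+s(X^i_t)\,\d B^i_t,\qquad X^i_0=0,\qquad1\le i\le N,
\end{equation}
where $a\ge0$ is deterministic, bounded and measurable, with $a_t\ge2^{-j_N}$ on $[T/2,T]$. For every large enough $N$, uniformly in $a$,
\[ \P\big(\pi(\vec X_T)([1,+\infty))\ge f_{j_0}\big)\ge e^{-\eta N}. \]
\end{proposition}

\begin{proof}
We may assume that $j_N\ge j_0$. For large $N$, \eqref{eq:j0} allows us to choose disjoint groups $\mathcal G_j$ of $\lceil Nf_j\rceil$ particles, for $j_0\le j\le j_N$. Consider the event that $B^i\in A_j$ for all these $j$ and all $i\in\mathcal G_j$. By independence and Lemma~\ref{lem:one}, its probability is at least
\[ \exp\Big(-\frac{\eta N}2-\sum_{j_0\le j\le j_N}c_j\Big)\ge e^{-\eta N}. \]
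On this event, we argue by decreasing induction on $j$. The common drift in \eqref{eq:seed} is non-negative. Suppose that it is at least $2^{-j-1}$ on $[T_{j+1},T]$, which is true for $j=j_N$. By \eqref{eq:voc}, $X^i\ge y_j$ on $[T_j,T]$ for every $i\in\mathcal G_j$. By \eqref{eq:signal}, the drift is then at least $2^{-j}$ on $[T_j,T]$, which is the hypothesis for $j-1$. In the end, the particles of $\mathcal G_{j_0}$ are above $y_{j_0}\ge1$ at time $T$.
\end{proof}

If instead $a\equiv0$, the particles stay at $0$ by pathwise uniqueness.

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}[Proof of (i)]
We use model (a), and we define on the Wiener space
\[ R:=\Big(1-\sum_{j\ge j_0}f_j\Big)\bW+\sum_{j\ge j_0}f_j\,\bW(\,\cdot\,|A_j). \]
By convexity and \eqref{eq:j0}, $H(R|\bW)\le\eta$. For measurable $m:[0,T]\to[0,1]$, let $X^m$ solve $\d X_t=m_t\d t+s(X_t)\d\omega_t$ with $X_0=0$, where $\omega$ is the canonical process. Set
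\[ \Psi(m)_t:=\E_R[\tanh^2X^m_t],\qquad\underline m_t:=\sup_{j\ge j_0}2^{-j}\1_{t\ge T_j}. \]
By \eqref{eq:voc}, $X^m$ is non-negative and non-decreasing in $m$, so $\Psi$ is non-decreasing. Also, $X^{\underline m}\ge U^j$ for every $j\ge j_0$. Since $R(A_j)\ge f_j$, \eqref{eq:signal} gives $\Psi(\underline m)\ge\underline m$. The iterates $m^n:=\Psi^n(\underline m)$ thus increase to some $m$. By Gronwall's lemma, $X^{m^n}\to X^m$ in $L^2(\bW)$, hence in $R$-probability. It follows that $\Psi(m)=m$.

By \eqref{eq:follmer}, $\omega=B+\int_0^\cdot u_t\d t$ under $R$, with $\|u\|_2<+\infty$. Both $X^m$ and $0$ solve \eqref{eq:ctrl} under $R$. The law $P$ of $X^m$ under $R$ has a finite second moment, and $P_T((0,+\infty))\ge f_{j_0}$. Since $\int\tanh^2\d P_t=m_t$, the law of $X^m$ under $\bW$ is $\Gamma_0(P)$. Therefore $I_0(P)\le H(R|\bW)\le\eta$.
\end{proof}

For (ii) and (iii), we take $\eta=1/2$. Denoting by $x$ the first coordinate, let
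\[ \mathsf C:=\{\nu:\nu(x\ge1)\ge f_{j_0}\}\ \subset\ \mathsf O:=\{\nu:\nu(x>0)>0\}. \]
The set $\mathsf C$ is weakly closed and $\mathsf O$ is weakly open. Any LDP would imply that
\begin{equation}\label{eq:crit}
\limsup_{N\to+\infty}N^{-1}\log\P(\pi^{0,N}_T\in\mathsf C)\le\liminf_{N\to+\infty}N^{-1}\log\P(\pi^{0,N}_T\in\mathsf O).
\end{equation}
In both examples, the left-hand side is at least $-1/2$ and the right-hand side is at most $-1$.

\begin{proof}[Proof of (ii)]
The idea is to read $N$ in an It\^o correction. Let $(B^i,\tilde B^i)$ be planar Brownian motions. Starting from $0$, let
\[ \d Y^i_t=\d\tilde B^i_t,\qquad\d Z^i_t=-\frac1N\sum_j\cos(Y^i_t-Y^j_t)\,\d t-\frac2N\sum_j\sin(Y^i_t-Y^j_t)\,\d\tilde B^i_t, \]
and
\[ S_t:=\frac1{N^2}\sum_{i,j}\cos(Y^i_t-Y^j_t)-1-\frac1N\sum_iZ^i_t. \]
For $i\ne j$, we have $\d\cos(Y^i-Y^j)=-\sin(Y^i-Y^j)(\d\tilde B^i-\d\tilde B^j)-\cos(Y^i-Y^j)\,\d t$, whereas the $N$ diagonal terms are constant. Summing, we obtain $S_t=t/N$.

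Let $g(r):=e^{-(\log r)^2}\sin^2(\pi/(2r))$ for $r>0$, and $g(r):=0$ otherwise. This function is smooth, and bounded together with all its derivatives. Let $\chi\ge0$ be smooth, equal to $0$ on $[0,T/4]$ and to $1$ on $[T/2,T]$. We add the coordinate
\[ \d X^i_t=\Big[\chi(t)\,g(S_t/t)+\frac1N\sum_j\tanh^2X^j_t\Big]\d t+\tanh(X^i_t)\,\d B^i_t,\qquad X^i_0=0. \]
The coefficients of $(X^i,Y^i,Z^i)$ are bounded smooth functions of time, of the position, and of the averages of $\tanh^2x$, $\cos y$, $\sin y$ and $z$. They satisfy \ref{A1}. The $X^i$ solve \eqref{eq:seed} for model (a), with $a_t=\chi(t)g(1/N)$. For even $N$, we have $a\equiv0$, so that $\P(\pi^{0,N}_T\in\mathsf O)=0$. For odd $N$, we have $a_t=e^{-(\log N)^2}$ on $[T/2,T]$, and Proposition~\ref{pro:amp} applies with $j_N=O((\log N)^2)$. This contradicts \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of (iii)]
We use model (b), and an integer $k\ge2\alpha$. Each particle carries a label, constant in time and uniformly distributed on $[0,1]^k$. Let $\nu_N$ be the empirical measure of the labels. For $\nu\in\ps_1(\R^k)$, let $\mathsf d(\nu)$ be the $W_1$-distance from $\nu$ to
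\[ \mathcal K:=\{\nu'\in\ps([0,1]^k):H(\nu'|\mathrm{Leb})\le2\}. \]
For a small $c\in(0,1)$, a union of $N$ balls of radius $2cN^{-1/k}$ has volume at most $e^{-6}$. By \eqref{eq:entr}, every $\nu'\in\mathcal K$ gives it a mass at most $1/2$. Hence $\mathsf d(\nu_N)\ge cN^{-1/k}$. By Sanov's theorem, for each $\epsilon>0$ we have $\P(\mathsf d(\nu_N)\ge\epsilon)\le e^{-N}$ for large $N$. So there is a sequence $\epsilon_N\to0$ such that, for large $N$,
\[ \P\big(\mathsf d(\nu_N)\in[cN^{-1/k},\epsilon_N]\big)\ge1-e^{-N}. \]
We choose large $N_1<N_2<\cdots$ with $\epsilon_{N_{n+1}}\le\frac c2N_n^{-1/k}$, and we set
\[ \mathcal I_n:=[cN_n^{-1/k},\epsilon_{N_n}],\qquad g(r):=1\wedge\mathrm{dist}\Big(r,\bigcup_{n\text{ even}}\mathcal I_n\Big). \]
The function $g$ is Lipschitz. On $\mathcal I_n$, it vanishes if $n$ is even, and it is at least $\frac c2N_n^{-1/k}$ if $n$ is odd.

Let the first coordinate solve \eqref{eq:seed} with $a\equiv g(\mathsf d(\nu_N))$. This is a system in $\R^{1+k}$ which satisfies \ref{A1}-\ref{A2}. It also satisfies \eqref{Ca}, because $s(y)\le2^\alpha[s(x)+|x-y|^\alpha]$. For $N=N_n$ with $n$ even, $\P(\pi^{0,N}_T\in\mathsf O)\le e^{-N}$. For $n$ odd, we apply Proposition~\ref{pro:amp} conditionally on the labels, with $2^{j_N}$ of order $N^{1/k}$. This is allowed because $2(\alpha-1)/k<1$. We get $\P(\pi^{0,N}_T\in\mathsf C)\ge(1-e^{-N})e^{-N/2}$, which contradicts \eqref{eq:crit}.
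\end{proof}

\subsection{Isotropic noise}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
\emph{\textbf{Step 1.} No simple zero.}
Assume (ii), and let $M>0$ bound the Hessian of $s$. We claim that $|\nabla s|^2\le2M|s|$, a form of Glaeser's inequality \cite{Gla63}. If this fails at $x$, we may assume that $s(x)\ge0$. Move from $x$ in the direction $-\nabla s(x)$. At distances less than $|\nabla s(x)|/M$, the derivative of $s$ along this ray is negative. At this distance, $s\le s(x)-|\nabla s(x)|^2/(2M)<0$. So we meet a zero with non-zero gradient, contradicting (ii). Taylor's formula and the claim give
\begin{equation}\label{eq:glaeser}
|s(y)|\le2|s(x)|+M|x-y|^2.
\end{equation}
This implies \eqref{Ca} with $\alpha=2=\alpha_1$, and (i) follows from Theorem~\ref{thm:LDP}.

\step{2}{Escape from a simple zero}
Conversely, assume after a translation that $s(0)=0$ and $e:=\nabla s(0)\ne0$. Choose $\varrho>0$ such that $\nabla s(x)\cdot e\ge|e|^2/2$ for $|x|\le\varrho$. Let $\d Y_t=t^2e\,\d t+s(Y_t)\d B_t$ with $Y_0=0$, and let $\zeta$ be the first time when $|Y_t|=\varrho$. By It\^o's formula, $s(Y)$ solves a linear equation, so that
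\[ s(Y_t)=\int_0^t\exp(\ell_t-\ell_q)\,q^2\,\nabla s(Y_q)\cdot e\,\d q,\qquad\d\ell_t=\nabla s(Y_t)\cdot\d B_t+O(1)\,\d t. \]
Fix $t\le T\wedge\frac12$. Let $\Q$ be the measure under which $B$ has drift $\Lambda e$ on $[0,t]$. Then $H(\Q|\P)=\Lambda^2|e|^2t/2$. With $\Q$-probability at least $1/2$, the process $\ell-\Lambda\int_0^\cdot\nabla s(Y_q)\cdot e\,\d q$ stays bounded on $[0,t]$ by a constant independent of $(t,\Lambda)$. If in addition $\zeta>t$, the times $q\le t/2$ give $s(Y_t)\ge c\,t^3\exp(\Lambda|e|^2t/4)$. Since $s$ is bounded, this is impossible for $\Lambda=Ct^{-1}\log(1/t)$ with $C$ large. For this choice, $\Q(\zeta\le t)\ge1/2$, and \eqref{eq:entr} yields
\[ -\log\P(\zeta\le t)\le Ct^{-1}\log^2(1/t). \]

\step{3}{Choice of the drift}
Let $P$ be the mixture of the laws $\L(Y|\zeta\le2^{-j})$, over the $j$ with $2^{-j}\le T\wedge\frac12$, with weights proportional to $4^{-j}$. By convexity, $H(P|\L(Y))\le C\sum_j4^{-j}2^jj^2<+\infty$. Since $\|Y\|$ has Gaussian tails, $P\in\ps_1$. Set $G_t(Q):=\int\|x\|_t\wedge\varrho\;\d Q(x)$. There is $c>0$ such that $G_t(P)\ge ct^2$ on $[0,T]$. We take
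\[ \mu_0:=\delta_0,\qquad b_t(x,Q):=\min\{t^2,\ G_t(Q)/c\}\,e, \]
which satisfy \ref{A1}-\ref{A2}. Then $\Gamma_0(P)=\L(Y)$, so that $I_0(P)<+\infty$. But the particles stay at $0$, and $P$ is not the Dirac mass at the zero path. The lower bound with $I_0$ fails.
\end{proof}

\appendix
\section{Some standard tools}

\subsection{Estimates for It\^o processes}

\begin{lemma}\label{lem:gauss}
Let $Z^i:=\int_0^\cdot G^i_t\,\d B^i_t$ for $1\le i\le N$, where the $G^i$ are progressively measurable in the joint filtration, and $|G^i|\le L$. There are $c,C>0$, which only depend on $(L,T,d)$, such that $\E\exp(c\sum_i[Z^i]^2)\le e^{CN}$.
\end{lemma}

\begin{proof}
By H\"older's inequality over the coordinates, we may assume that $d=1$. The $Z^i$ are pairwise orthogonal continuous martingales. By Knight's theorem \cite[Chapter V, Theorems 1.9-1.10]{RY99}, on an extension of the space, $Z^i_t=\beta^i_{\langle Z^i\rangle_t}$ for independent Brownian motions $\beta^i$. The clocks are $L^2$-Lipschitz, so $[Z^i]$ is at most $L^{1/2}$ times the $1/4$-H\"older seminorm of $\beta^i$ on $[0,L^2T]$. These seminorms are i.i.d., and they have Gaussian tails by Fernique's theorem.
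\end{proof}

\begin{lemma}\label{lem:euler}
Under \ref{A1}-\ref{A2}, as $h\to0$, the solution of \eqref{eq:frozen} converges in $L^2(\Omega,\C^d)$ to the solution for $h=0$. The same holds for \eqref{eq:hsys} when $N$ is fixed.
\end{lemma}

\begin{proof}
For \eqref{eq:frozen}, the inequalities of Doob and Gronwall give
\[ \E\|Y^h-Y^0\|^2\le C\,\E\int_0^T|b_{t_h}(Y^0,P)-b_t(Y^0,P)|^2+|\sigma_{t_h}(Y^0,P)-\sigma_t(Y^0,P)|^2\,\d t. \]
This vanishes as $h\to0$, by continuity and dominated convergence. The same argument applies to \eqref{eq:hsys}, which is a Lipschitz equation in $\R^{dN}$.
\end{proof}

\subsection{Relative entropy}

On a Polish space, $H$ is convex and jointly lower semi-continuous, it decreases under measurable maps, and
\begin{gather}
H(Q|P)=\sup_f\Big\{\int f\,\d Q-\log\int e^f\d P\Big\},\label{eq:DV}\\
Q(A)\log\big(1/P(A)\big)\le H(Q|P)+\log2,\label{eq:entr}
\end{gather}
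where $f$ ranges over bounded Lipschitz functions. See \cite[Section 1.4]{DE97}; every bounded continuous function is a bounded pointwise limit of Lipschitz ones.

We use two facts on Wiener space, in any dimension. First, let $H(R|\mu\otimes\bW)<+\infty$, and let $R_0$ be the first marginal of $R$. By F\"ollmer's theorem \cite{Fol88,Leo12}, the canonical process is $\omega=B+\int_0^\cdot u_t\d t$, where $B$ is an $R$-Brownian motion, $u$ is progressively measurable, and
\begin{equation}\label{eq:follmer}
H(R|\mu\otimes\bW)=H(R_0|\mu)+\tfrac12\|u\|_2^2.
\end{equation}
Second, on any filtered space, let $B$ be a Brownian motion, $X_0$ be $\mathcal F_0$-measurable, and $v$ be progressively measurable. Applying \cite[Proposition 1]{Leh13} conditionally on $X_0$,
\begin{equation}\label{eq:lehec}
H\Big(\L\Big(X_0,B+\int_0^\cdot v_t\,\d t\Big)\,\Big|\,\mu\otimes\bW\Big)\le H(\L(X_0)|\mu)+\tfrac12\|v\|_2^2.
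\end{equation}

\end{document}
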